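\documentclass{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\E}{\mathcal{E}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\M}{\mathfrak{M}}
\newcommand{\ini}{\mathrm{in}}
\newcommand{\app}{\mathrm{app}}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\newtheorem{corollary}{Corollary}
\newtheorem{definition}{Definition}
\theoremstyle{remark}
\newtheorem{remark}{Remark}

\title{Nonlinear justification of the Whitham modulation theory\\ for systems of NLS type}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study slow modulations of periodic travelling waves of non-constant modulus for coupled equations of nonlinear Schr\"odinger type in any space dimension. Clarke and Marangell showed for a scalar equation that the Whitham characteristics agree with the linearized spectrum near the origin. We extend this agreement to systems, and we prove that it persists in the nonlinear equation: for analytic modulations on the length scale $\epsilon^{-1}$, the solution of the Whitham system describes exact solutions with a uniform error $O(\epsilon)$ for times of order $\epsilon^{-1}$. Neither the wave nor the modulation has to be small, and we do not assume integrability, hyperbolicity or spectral stability. The proof rests on factorial bounds for the full two-timing expansion, which produce suitably prepared initial data and an exponentially small residual.
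\end{abstract}

\section{Introduction}

This paper concerns slowly modulated periodic solutions of the system
\begin{equation}\label{eq:NLS}
i\partial_t\psi_j=\sum_{l=1}^d c_{jl}\,\partial_{x_l}^2\psi_j+F_j(|\psi_1|^2,\dots,|\psi_n|^2)\,\psi_j,\qquad j=1,\dots,n,\quad x\in\R^d .
\end{equation}
The $c_{jl}$ are real constants, $F$ is real analytic on an open subset of $\R^n$, and $F_j$ is its $j$th partial derivative. The simplest case is the scalar equation
\begin{equation}\label{eq:scalar}
i\psi_t=\psi_{xx}+\zeta f(|\psi|^2)\psi .
\end{equation}
Such equations model wave envelopes in optics, plasmas and fluids \cite{SS1999}, and they are integrable only for special nonlinearities.

Whitham's theory \cite{Whi1965,Whi1974} predicts that the local parameters of a modulated wave obey a first order quasi-linear system in the slow variables $(X,T)=(\epsilon x,\epsilon t)$. One way to test the prediction is to compare the characteristics of this system with the spectrum of the linearization about a fixed wave. This has been done for viscous conservation laws \cite{Serre2005}, the generalized Korteweg--de Vries equation \cite{JZ2010} and a class of Hamiltonian equations containing the Euler--Korteweg system \cite{BGNR2014}. For \eqref{eq:scalar}, Clarke and Marangell \cite{CM2020} proved that the characteristic polynomial coincides with the spectral normal form of Leisman et al.\ \cite{LBJM2019}, under two genericity conditions $\sigma\neq0$ and $D\neq0$. They left transverse perturbations and coupled systems open. Audiard and Rodrigues \cite{AR2022} treated scalar equations in any dimension under weaker assumptions, and for stable waves they also described the low-frequency part of the linearized evolution. These comparisons concern the linearized equation.

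A stronger test is whether solutions of the nonlinear Whitham system approximate solutions of the original equation for $|t|\lesssim\epsilon^{-1}$. D\"ull and Schneider \cite{DS2009} proved this for analytic modulations of plane waves of the cubic equation. Their result has been extended to plane waves of coupled equations \cite{BKS2020} and of the complex Klein--Gordon equation \cite{HLS2022}, and to Sobolev data in the defocusing case \cite{BKZ2021}. In each of these works, polar coordinates turn the underlying wave into a constant state. For waves with no such reduction, the results we know of on this time scale use either inverse scattering, as in \cite{LL1983,KMM2003}, or dissipation, as in \cite{DSSS2009}. Bukieda and de Rijk \cite{BdR2026} recently proved nonlinear stability of cnoidal Korteweg--de Vries waves under small localized perturbations, but their theorem does not identify the equations obeyed by the modulation.

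Our main result, Theorem~\ref{th:main}, carries out both tests for waves of \eqref{eq:NLS} with non-constant modulus, under one non-degeneracy hypothesis. Its first part is the spectral agreement for all $n$ and $d$. This contains the theorem of \cite{CM2020}, and is new only for $n\ge2$. Its second part is the nonlinear approximation, which to our knowledge is new already for \eqref{eq:scalar}. In that case it says the following. Let $U(\theta;p)$ be the periodic profile with parameters $p$, and suppose only that $D\ne0$. Let $p(X,T)$ solve the Whitham system with analytic initial data, and let $\Phi_0,\Phi_1$ be the corresponding phases. Then \eqref{eq:scalar} has exact solutions satisfying
\[
\sup_{x\in\R,\ |t|\le T_0/\epsilon}\Big|\psi(x,t)-e^{i\Phi_1(\epsilon x,\epsilon t)/\epsilon}\,U\big(\Phi_0(\epsilon x,\epsilon t)/\epsilon;\,p(\epsilon x,\epsilon t)\big)\Big|\le C\epsilon ,
\]
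with $T_0>0$ independent of $\epsilon$. The parameters may vary by an amount of order one, and the characteristics may be complex. The initial value of $\psi$ has to be prepared by a correction of size $O(\epsilon)$.

The obstacle is that the linearization about such a wave may have growth rates of order one, so that errors can be amplified by $e^{CT_0/\epsilon}$. We construct an approximate solution whose residual is $O(e^{-c/\epsilon})$. Balancing these two exponentials is an idea of G\'erard \cite{Gerard1993}, who used it for single-phase WKB solutions $ae^{iS/\epsilon}$ of the semiclassical Schr\"odinger equation; see also Thomann \cite{Thomann2008}. Formal expansions about fully nonlinear periodic waves go back to Luke \cite{Luke1966}. Our contribution is a factorial bound on all the terms of such an expansion. We obtain it by using the conservation of wave action to write the whole hierarchy as one fixed point problem, which is a contraction in a formal norm of the kind introduced by Boutet de Monvel and Kr\'ee \cite{BK1967}.

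In Section~\ref{sec:linear} we describe the waves and compute the normal form of the spectrum at the origin. In Section~\ref{sec:whitham} we derive the modulation equations. We estimate the expansion in Section~\ref{sec:expansion} and prove the main theorem in Section~\ref{sec:exact}. Section~\ref{sec:discussion} lists some open problems. The appendices relate our hypothesis to that of \cite{CM2020} and record the properties of a function space.

\section{Modulational stability from the linear theory}\label{sec:linear}

We identify $\C^n$ with $\R^{2n}$ and write $J$ for multiplication by $i$. With $C_l=\operatorname{diag}(c_{1l},\dots,c_{nl})$ and $V(\psi)=\frac12F(|\psi_1|^2,\dots,|\psi_n|^2)$, system \eqref{eq:NLS} reads
\[
J\psi_t=\sum_lC_l\partial_{x_l}^2\psi+\nabla V(\psi).
\]
Fix $N=n+1$ and $s=d+5$. Let $H^s$ be the Sobolev space of $2\pi$-periodic functions of $\theta$ with values in $\R^{2n}$, and let $\langle\cdot,\cdot\rangle$ be the mean over a period of the Euclidean inner product. When we complexify, we call the new imaginary unit $\iota$ and extend $\langle\cdot,\cdot\rangle$ bilinearly.

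Put $G_0=\partial_\theta$. For $1\le j\le n$, let $G_j$ multiply the $j$th component by $i$ and annihilate the others. For $\vartheta\in\R^N$ define
\[
G(\vartheta)=\sum_{\alpha=0}^n\vartheta_\alpha G_\alpha,\qquad \E_\vartheta U=\big(e^{i\vartheta_j}U_j(\vartheta_0)\big)_{j=1}^n .
\]
Then $\partial_{\vartheta_\alpha}\E_\vartheta=\E_\vartheta G_\alpha$, and $\E_\vartheta$ commutes with $J$, $C_l$ and $\nabla V$. The operators $J$ and $G_\alpha$ are skew-symmetric, the $C_l$ are symmetric, and they all commute. Together with the gauge invariance of $V$, this gives, for every $U$,
\begin{equation}\label{eq:skew}
\langle G_\alpha U,JG_\beta U\rangle=\langle G_\alpha U,C_lG_\beta G_\gamma U\rangle=\langle G_\alpha U,\nabla V(U)\rangle=0 .
\end{equation}

Let $\omega\in\R^N$ and $k=(k_1,\dots,k_d)\in(\R^N)^d$. The function $\psi=\E_{k_1x_1+\dots+k_dx_d+\omega t}U$ solves \eqref{eq:NLS} if
\begin{equation}\label{eq:profile}
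P(U,\omega,k):=\sum_lC_lG(k_l)^2U+\nabla V(U)-JG(\omega)U=0 .
\end{equation}
We then call $(U,\omega,k)$ a \emph{wave}. Its values are understood to lie in the domain of $V$. The wave actions are
\[
\A_\alpha(U)=\tfrac12\langle G_\alpha U,JU\rangle,\qquad\text{so that}\qquad \A_\alpha'(U)v=\langle G_\alpha U,Jv\rangle .
\]
The operator $L=\partial_UP$ is symmetric, and $LG_\alpha U=0$ at a wave. We write $\Gamma=(\langle G_\alpha U,G_\beta U\rangle)$ for the Gram matrix.

\begin{definition}\label{def:nondeg}
A wave is \emph{non-degenerate} if:
\begin{itemize}
\item[(H1)] $\sum_lc_{jl}k_{l0}^2\neq0$ for each $j$;
\item[(H2)] $G_0U,\dots,G_nU$ are linearly independent;
\item[(H3)] whenever $Lv=JG(\dot\omega)U$ for some $\dot\omega\in\R^N$ and $\A'(U)v=0$, the function $v$ lies in the span of the $G_\alpha U$.
\end{itemize}
It is \emph{reversible} if $\mathcal RU=U$, where $(\mathcal RU)(\theta)=\overline{U(-\theta)}$.
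\end{definition}

Condition (H1) makes \eqref{eq:profile} a second order equation, and (H2) excludes plane waves. Condition (H3) says that the wavenumbers and actions determine the wave up to its symmetries, at the linearized level. Note that $\mathcal R$ is an orthogonal involution which anticommutes with $J$ and the $G_\alpha$, and commutes with $C_l$ and $\nabla V$.

\begin{definition}
An \emph{analytic family} is a real analytic map $p=(k,a)\mapsto(U^\circ(p),\omega^\circ(p))\in H^s\times\R^N$ on an open set $\mathcal O\subset(\R^N)^d\times\R^N$, such that $(U^\circ(p),\omega^\circ(p),k)$ is a non-degenerate wave and $\A(U^\circ(p))=a$. It is reversible if all its waves are. Its action fluxes $b_l(p)\in\R^N$ are given by
\[
b_{l\alpha}(p)=\langle G_\alpha U^\circ(p),C_lG(k_l)U^\circ(p)\rangle .
\]
\end{definition}

\begin{lemma}\label{lem:border}
At a non-degenerate wave, the operator
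\[
\mathcal P(v,\dot\omega,\dot\nu)=\Big(Lv-JG(\dot\omega)U+G(\dot\nu)U,\ \A'(U)v,\ \big(\langle G_\alpha U,v\rangle\big)_\alpha\Big)
\]
is an isomorphism from $H^s\times\R^{2N}$ to $H^{s-2}\times\R^{2N}$. The wave belongs to an analytic family, which can be taken reversible if the wave is.
\end{lemma}

\begin{proof}
By (H1), $\mathcal P$ is Fredholm of index zero. Suppose $\mathcal P(v,\dot\omega,\dot\nu)=0$. Pairing the first component with $G_\alpha U$ and using \eqref{eq:skew} gives $\Gamma\dot\nu=0$, so $\dot\nu=0$. By (H3) and the last component, $v=0$. Then $\dot\omega=0$ by (H2). Conversely, injectivity of $\mathcal P$ implies (H3), as one sees by subtracting from $v$ its projection on the span of the $G_\alpha U$. Hence non-degeneracy is an open condition.

The analytic implicit function theorem now solves
\[
P(\tilde U,\tilde\omega,\tilde k)+G(\nu)\tilde U=0,\qquad \A(\tilde U)=\tilde a,\qquad \langle G_\alpha U,\tilde U\rangle=0
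\]
uniquely for $(\tilde U,\tilde\omega,\nu)$ near $(U,\omega,0)$, in terms of $(\tilde k,\tilde a)$. Pairing the first equation with $G_\alpha\tilde U$ gives $\nu=0$ by \eqref{eq:skew}. If $\mathcal RU=U$, then $(\mathcal R\tilde U,\tilde\omega,0)$ solves the same equations, so $\mathcal R\tilde U=\tilde U$.
\end{proof}

The following proposition places the waves of \cite{CM2020} in this setting. The parameter domain $\Omega$ and the determinant $D$ are recalled in Appendix~\ref{app:scalar}, which contains the proof.

\begin{proposition}\label{prop:scalar}
Every wave of \eqref{eq:scalar} with parameters in $\Omega$ and $D\neq0$ is non-degenerate, and is reversible after a translation and a phase rotation.
\end{proposition}

We now linearize \eqref{eq:NLS} about a wave, replacing $U$ by $U+e^{\lambda t+\iota\xi\cdot x}v$. This leads to the Bloch eigenvalue problem
\begin{equation}\label{eq:bloch}
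L(\xi)v=\lambda Jv,\qquad L(\xi)=\sum_lC_l\big(\iota\xi_l+G(k_l)\big)^2+\nabla^2V(U)-JG(\omega).
\end{equation}
Passing to a co-moving frame only shifts $\lambda$ by a purely imaginary amount when $\xi$ is real. For a wave in an analytic family, define the $2N\times2N$ matrix
\begin{equation}\label{eq:matrix}
\mathbf A(\xi)=\begin{pmatrix}\sum_l\xi_l\,\partial_{k_l}\omega^\circ&\partial_a\omega^\circ\\[2pt] \sum_{l,m}\xi_l\xi_m\,\partial_{k_m}b_l&\sum_l\xi_l\,\partial_ab_l\end{pmatrix}.
\end{equation}
For a scalar $z\ne0$, the matrices $\mathbf A(z\xi)$ and $z\mathbf A(\xi)$ are similar.

\begin{theorem}\label{th:linear}
At a non-degenerate wave there is a function $\Delta(\lambda,\xi)$, holomorphic near the origin, whose zeros in $\lambda$ are the small eigenvalues of \eqref{eq:bloch} with their algebraic multiplicities. It satisfies
\begin{equation}\label{eq:normalform}
\Delta(\lambda,\xi)=\det\big(\lambda-\mathbf A(\iota\xi)\big)+O\big((|\lambda|+|\xi|)^{2N+1}\big).
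\end{equation}
\end{theorem}

\begin{proof}
Write $L(\xi)-\lambda J=L+L_1+L_2$, where
\[
L_1=2\sum_l\iota\xi_lC_lG(k_l)-\lambda J,\qquad L_2=-\sum_l\xi_l^2C_l .
\]
Let $\mathcal P(\lambda,\xi)$ be the operator $\mathcal P$ with $L$ replaced by $L+L_1+L_2$. It is invertible when $\varrho=|\lambda|+|\xi|$ is small. Given $\phi,\dot a\in\C^N$, set
\[
(v,\dot\omega,\dot\nu)=\mathcal P(\lambda,\xi)^{-1}(0,\dot a,\Gamma\phi),\qquad \mathbf E(\lambda,\xi)(\phi,\dot a)=(-\dot\omega,\Gamma\dot\nu).
\]
Up to constant invertible factors, $\mathbf E$ is the finite-dimensional corner of $\mathcal P(\lambda,\xi)^{-1}$. By the Schur complement principle for bordered operators \cite{SZ2007}, $L(\xi)-\lambda J$ is invertible exactly when $\mathbf E$ is, and the order of a zero of $\Delta:=\det\mathbf E$ is the algebraic multiplicity of the eigenvalue.

Put $\dot k_l=\iota\xi_l\phi$ and $\mathsf n=\varrho|\phi|+|\dot a|$. Let $U',\omega',b_l'$ be the derivatives of $U^\circ,\omega^\circ,b_l$ in the direction $(\dot k,\dot a)$. They are $O(\mathsf n)$ and satisfy
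\begin{gather*}
LU'+2\sum_lC_lG(k_l)G(\dot k_l)U=JG(\omega')U,\qquad \A'(U)U'=\dot a,\\
b_{l\alpha}'=2\langle G_\alpha U,C_lG(k_l)U'\rangle+\langle G_\alpha U,C_lG(\dot k_l)U\rangle .
\end{gather*}
By \eqref{eq:skew}, these relations survive if we subtract from $U'$ its projection on the span of the $G_\alpha U$, and we do so. Then
\[
\mathcal P(\lambda,\xi)\big(G(\phi)U+U',\ \omega'-\lambda\phi,\ 0\big)=\big(L_2G(\phi)U+(L_1+L_2)U',\ \dot a,\ \Gamma\phi\big).
\]
The first entry on the right is $O(\varrho\mathsf n)$. Hence
\[
v=G(\phi)U+U'+O(\varrho\mathsf n),\qquad -\dot\omega=\lambda\phi-\omega'+O(\varrho\mathsf n).
\]
Next, pair the equation for $v$ with $G_\alpha U$ and use \eqref{eq:skew}:
\begin{align*}
(\Gamma\dot\nu)_\alpha&=\lambda\dot a_\alpha-\sum_l\iota\xi_l\Big(2\langle G_\alpha U,C_lG(k_l)v\rangle+\iota\xi_l\langle G_\alpha U,C_lv\rangle\Big)\\
&=\lambda\dot a_\alpha-\sum_l\iota\xi_l\,b'_{l\alpha}+O(\varrho^2\mathsf n).
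\end{align*}
Thus, after conjugation by $\operatorname{diag}(\varrho I,I)$, the matrices $\mathbf E$ and $\lambda-\mathbf A(\iota\xi)$ are $O(\varrho)$ and differ by $O(\varrho^2)$. Taking determinants proves \eqref{eq:normalform}.
\end{proof}

\begin{corollary}[Modulational instability criterion]\label{cor:criterion}
Let $\mathbf e\in\R^d$ be a unit vector, and let $s_1,\dots,s_{2N}$ be the eigenvalues of $\mathbf A(\mathbf e)$. For $\xi=\mu\mathbf e$ with $\mu$ real and small, \eqref{eq:bloch} has exactly $2N$ eigenvalues near the origin, and they are $\iota\mu s_j+o(\mu)$. If some $s_j$ is not real, the wave is spectrally unstable. If the $s_j$ are real and distinct, these eigenvalues are purely imaginary.
\end{corollary}

\begin{proof}
Apply Rouch\'e's theorem to $\Delta(\lambda,0)=\lambda^{2N}+O(\lambda^{2N+1})$ and to $\mu^{-2N}\Delta(\mu z,\mu\mathbf e)=\det(z-\iota\mathbf A(\mathbf e))+O(\mu)$. This gives the number and form of the eigenvalues. Non-real $s_j$ occur in conjugate pairs, which gives the instability. Finally $L(\xi)$ is self-adjoint, so the spectrum is invariant under $\lambda\mapsto-\bar\lambda$. If the $s_j$ are real and distinct, this reflection must fix each of the $2N$ eigenvalues.
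\end{proof}

\begin{remark}
This section uses only the smoothness of $F$. Without analyticity, the families are smooth and the proofs are unchanged.
\end{remark}

\section{Whitham modulation theory}\label{sec:whitham}

Let $(X,T)=(\epsilon x,\epsilon t)$ and $\partial_l=\partial_{X_l}$. The averaged Lagrangian of \eqref{eq:NLS} is
\[
\Lambda(U,\omega,k)=\omega\cdot\A(U)-\frac12\sum_l\langle G(k_l)U,C_lG(k_l)U\rangle+\frac1{2\pi}\int_0^{2\pi}V(U)\,d\theta .
\]
For \eqref{eq:scalar}, the averaged Lagrangian of \cite{CM2020} is $-4\Lambda$. We introduce phases $\Phi(X,T)\in\R^N$ with $\omega=\partial_T\Phi$ and $k_l=\partial_l\Phi$. Varying $U$ in $\iint\Lambda\,dX\,dT$ gives \eqref{eq:profile}. At a wave we have $\Lambda_\omega=a$ and $\Lambda_{k_l}=-b_l$, so varying $\Phi$ gives the \emph{Whitham system}
\begin{equation}\label{eq:whitham}
\partial_T\Phi=\omega^\circ(p),\qquad \partial_Ta=\sum_l\partial_l\,b_l(p),\qquad p=(\nabla\Phi,a).
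\end{equation}
Differentiating the first equation yields the conservation of waves, $\partial_Tk_l=\partial_l\omega^\circ(p)$.

To connect \eqref{eq:whitham} with \eqref{eq:NLS}, we use the two-timing ansatz
\begin{equation}\label{eq:ansatz}
\psi(x,t)=\E_{\Phi(X,T)/\epsilon}\,U(X,T),\qquad U(X,T)\in H^s .
\end{equation}
The derivatives $\partial_{x_l}$ and $\partial_t$ then act on $U$ as $\mathcal D_l=\epsilon\partial_l+G(k_l)$ and $\mathcal D_T=\epsilon\partial_T+G(\omega)$. Therefore
\begin{equation}\label{eq:R}
\begin{gathered}
\sum_lC_l\partial_{x_l}^2\psi+\nabla V(\psi)-J\psi_t=\E_{\Phi/\epsilon}\,R(U,\Phi,\epsilon),\\
R:=\sum_lC_l\mathcal D_l^2U+\nabla V(U)-J\mathcal D_TU .
\end{gathered}
\end{equation}
The conservation of wave action has an exact version, which will replace the solvability conditions at all orders.

\begin{lemma}\label{lem:noether}
For arbitrary $U$ and $\Phi$,
\[
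\langle G_\alpha U,R\rangle=\epsilon\Big(\sum_l\partial_l\langle G_\alpha U,C_l\mathcal D_lU\rangle-\partial_T\A_\alpha(U)\Big).
\]
\end{lemma}

\begin{proof}
By \eqref{eq:skew}, the potential does not contribute and $\langle G_\alpha U,J\mathcal D_TU\rangle=\epsilon\partial_T\A_\alpha(U)$. Since $G(k_l)$ is skew-symmetric and commutes with $G_\alpha$ and $C_l$,
\[
\epsilon\partial_l\langle G_\alpha U,C_l\mathcal D_lU\rangle=\langle G_\alpha\mathcal D_lU,C_l\mathcal D_lU\rangle+\langle G_\alpha U,C_l\mathcal D_l^2U\rangle .
\]
The first term on the right vanishes because $C_lG_\alpha$ is skew-symmetric.
\end{proof}

\subsection{The two-timing expansion to all orders}\label{sec:expansion}

From now on we fix an analytic family on $\mathcal O$ and a compact set $\mathcal C\subset\mathcal O$.

\begin{definition}\label{def:data}
Initial data $\Phi^\ini,a^\ini:\R^d\to\R^N$ are \emph{admissible} if they extend holomorphically to a strip $\{\max_l|\operatorname{Im}X_l|<r\}$, if $p^\ini=(\nabla\Phi^\ini,a^\ini)$ is bounded on this strip, and if $p^\ini(\R^d)\subset\mathcal C$.
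\end{definition}

No decay, periodicity or smallness is required. All constants below depend only on the equation, the family, $\mathcal C$, $r$ and the bound on $p^\ini$. The letter $C$ may change from line to line.

Fix $X_*\in\R^d$ and write $Y=(T,X-X_*)$. For $\rho>0$ and $0<\varkappa\le1$, we define a norm on formal power series with coefficients in a Banach space:
\begin{equation}\label{eq:norm}
w=\sum_{m\ge0}\ \sum_{\gamma\in\mathbb N^{1+d}}w_{m,\gamma}\,\epsilon^m\frac{Y^\gamma}{\gamma!},\qquad
\|w\|=\sum_{m,\gamma}\frac{|w_{m,\gamma}|}{(m+|\gamma|)!}\,\rho^{m+|\gamma|}\varkappa^{2m+\gamma_0}.
\end{equation}
Here $\gamma_0$ is the exponent of $T$. The series of finite norm form a weighted $\ell^1$ space, which is complete. We write $w^{(m)}$ for the coefficient of $\epsilon^m$, and $\partial_T^{-1}$ for integration from $T=0$.

\begin{lemma}\label{lem:norm}
The norm \eqref{eq:norm} has the following properties.
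\begin{itemize}
\item[(a)] If $\mathcal B$ is a bounded $j$-linear map, then $\|\mathcal B(w_1,\dots,w_j)\|\le|\mathcal B|\,\|w_1\|\cdots\|w_j\|$.
\item[(b)] The operators $\epsilon\partial_T$, $\epsilon\partial_l$ and $\partial_T^{-1}\partial_l$ have norm at most $\varkappa$.
\item[(c)] Let $\delta=\varkappa\rho/(d+2)$ and $B=(d+2)/(\varkappa^2\rho)$. If $\|w\|<\infty$, then $w^{(m)}$ converges on the polydisc $\{\max_i|Y_i|<\delta\}$ and is bounded there by $B^mm!\,\|w\|$.
\end{itemize}
\end{lemma}

\begin{proof}
For (a), replacing each coefficient by its norm reduces the claim to a product of two scalar series. This case follows from the Leibniz rule and the inequalities
\[
\binom{\gamma}{\gamma'}\le\binom{|\gamma|}{|\gamma'|}\le\binom{m+|\gamma|}{m'+|\gamma'|},\qquad \gamma'\le\gamma,\quad m'\le m .
\]
Each operator in (b) shifts the coefficients $w_{m,\gamma}$ without changing $m+|\gamma|$, and raises $2m+\gamma_0$ by at least one. For (c), the multinomial bound $(m+|\gamma|)!\le(d+2)^{m+|\gamma|}m!\,\gamma!$ gives $\sum_\gamma|w_{m,\gamma}|\delta^{|\gamma|}/\gamma!\le B^mm!\,\|w\|$.
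\end{proof}

Let $\Sigma_\delta=\{(X,T)\in\C^{d+1}:\max_l|\operatorname{Im}X_l|<\delta,\ |T|<\delta\}$.

\begin{proposition}\label{prop:gevrey}
For admissible data there are $\delta,B,C>0$ and functions $U^{(m)}$ and $\Phi^{(m)}$, $m\ge0$, holomorphic on $\Sigma_\delta$ and real for real arguments, with the following properties.
\begin{itemize}
\item[(a)] The formal series $U=\sum\epsilon^mU^{(m)}$ and $\Phi=\sum\epsilon^m\Phi^{(m)}$ satisfy $R(U,\Phi,\epsilon)=0$.
\item[(b)] With $a^{(0)}=\A(U^{(0)})$, the pair $(\Phi^{(0)},a^{(0)})$ solves \eqref{eq:whitham} with the given data, and $U^{(0)}=U^\circ(\nabla\Phi^{(0)},a^{(0)})$. For $m\ge1$, $\Phi^{(m)}$ vanishes at $T=0$.
\item[(c)] On $\Sigma_\delta$ we have $|U^{(m)}|_{H^s}+|\nabla_{X,T}\Phi^{(m)}|\le CB^mm!$.
\item[(d)] If the family is reversible, then $\Phi^{(m)}=0$ for odd $m$.
\end{itemize}
\end{proposition}

\begin{proof}
\emph{Step 1: elimination of the profile.} For $z=(z_0,(z_l,z_l',z_l'')_{l=1}^d)$ in $H^s\times(H^s\times H^s\times\R^N)^d$, set
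\[
\tilde R(U,\omega,k,z)=P(U,\omega,k)-Jz_0+\sum_lC_l\big(2G(k_l)z_l+z_l'+G(z_l'')U\big)\in H^{s-2}.
\]
Expanding $\mathcal D_l^2$ shows that $R=\tilde R$ when $z$ equals
\[
\mathcal J(U,k):=\big(\epsilon\partial_TU,\ (\epsilon\partial_lU,\ \epsilon^2\partial_l^2U,\ \epsilon\partial_lk_l)_{l=1}^d\big).
\]
For the moment we treat $u=(p,z)=(k,a,z)$ as an independent parameter, and we solve
\begin{equation}\label{eq:fast}
\tilde R(U,\omega,k,z)+G(\nu)U=0,\qquad \A(U)=a,\qquad \langle G_\alpha U^\circ(p),U\rangle=0
\end{equation}
for $(U,\omega,\nu)\in H^s\times\R^{2N}$. At $z=0$, the triple $(U^\circ(p),\omega^\circ(p),0)$ is a solution, and the derivative of \eqref{eq:fast} there is the isomorphism $\mathcal P$ of Lemma~\ref{lem:border}. The equations are analytic because $H^s$ is an algebra. By the implicit function theorem and the compactness of $\mathcal C$, there is $r_1>0$ such that \eqref{eq:fast} has a locally unique solution $(U,\omega,\nu)=\mathcal G(u)$, holomorphic and bounded on the complex $r_1$-neighbourhood of $\mathcal C\times\{0\}$. We take $r_1$ so small that the real points $p$ in this neighbourhood lie in $\mathcal O$.

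\emph{Step 2: a fixed point problem.} With $(U,\omega,\nu)=\mathcal G(u)$, define
\[
\mathcal F_l(u)=\Big((\delta_{lm}\,\omega)_{m=1}^d,\ \big(\langle G_\alpha U,C_l(z_l+G(k_l)U)\rangle\big)_\alpha\Big),
\]
where $\delta_{lm}$ is the Kronecker symbol. We seek a formal series $u=(p,z)$ in $(\epsilon,Y)$, with constant term $u_*=(p^\ini(X_*),0)$, such that
\begin{equation}\label{eq:fixed}
p=p^\ini+\sum_l\partial_T^{-1}\partial_l\,\mathcal F_l(u),\qquad z=\mathcal J(U,k).
\end{equation}
There is at most one such series. Indeed, the coefficient of $\epsilon^mT^j$ on the right involves only the coefficients of $\epsilon^{m'}T^{j'}$ in $u$ with $m'<m$, or with $m'=m$ and $j'<j$.

Write $u=u_*+v$ and $\mathcal N(u)=(\mathcal F_1,\dots,\mathcal F_d,U,\omega,k)$. Then \eqref{eq:fixed} takes the form
\begin{equation}\label{eq:contraction}
v=v^\ini+\mathcal T\big(\mathcal N(u_*+v)-\mathcal N(u_*)\big),\qquad v^\ini=(p^\ini-p^\ini(X_*),0).
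\end{equation}
The linear operator $\mathcal T$ has entries $\partial_T^{-1}\partial_l$, $\epsilon\partial_T$, $\epsilon\partial_l$ and $(\epsilon\partial_l)^2$. It produces series without constant term, and $\|\mathcal T\|\le C\varkappa$ by Lemma~\ref{lem:norm}(b).

By Cauchy's estimates and polarization, there are $C_0>0$ and $0<r_0<r_1$, independent of $X_*$, such that the $j$-linear Taylor coefficient of $\mathcal N$ at $u_*$ has norm at most $C_0r_0^{-j}$. Consider the ball $\|v\|\le r_0/2$ in the space of series without constant term. By Lemma~\ref{lem:norm}(a), on this ball the map $v\mapsto\mathcal N(u_*+v)-\mathcal N(u_*)$ is bounded by $C_0$ and has Lipschitz constant at most $4C_0/r_0$. Cauchy's estimates for $p^\ini$ give
\[
\|v^\ini\|\le C\big((1-\rho/r)^{-d}-1\big),\qquad 0<\rho<r,
\]
for every $\varkappa$. First choose $\rho$ so that $\|v^\ini\|\le r_0/4$. Then choose $\varkappa$ so that $\|\mathcal T\|\le r_0/(8C_0)$. The right side of \eqref{eq:contraction} maps the ball to itself and has Lipschitz constant at most $1/2$. It therefore has a fixed point, whose coefficients are real. The choices of $\rho$ and $\varkappa$ do not depend on $X_*$.

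\emph{Step 3: convergence and patching.} Apply Lemma~\ref{lem:norm}(c) to $v$ and to $\mathcal N(u_*+v)-\mathcal N(u_*)$. The coefficients of $\epsilon^m$ in $u$, $U$ and $\omega$ are holomorphic and bounded by $CB^mm!$ on the polydisc of radius $\delta$ about $(X_*,0)$. Moreover $|v^{(0)}|\le r_0/2$ there, so $u^{(0)}$ stays in the domain of $\mathcal G$. Each order in $\epsilon$ of \eqref{eq:fixed} is then an identity between holomorphic functions on the polydisc.

If two such polydiscs meet, their intersection is convex and contains a real point $(X_\circ,0)$. Both solutions, expanded at this point, solve \eqref{eq:fixed} with constant term $(p^\ini(X_\circ),0)$. By uniqueness they agree on the intersection. We thus obtain functions on the union of the polydiscs, which is $\Sigma_\delta$.

\emph{Step 4: the multiplier vanishes.} Set $\Phi=\Phi^\ini+\partial_T^{-1}\omega$. The $k$-component of \eqref{eq:fixed} says that $k_l=\partial_l\Phi$, which gives (c). Since $z=\mathcal J(U,k)$, equation \eqref{eq:fast} becomes
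\[
R(U,\Phi,\epsilon)=-G(\nu)U,\qquad \A(U)=a .
\]
The $a$-component of \eqref{eq:fixed} says that $\partial_Ta_\alpha=\sum_l\partial_l\langle G_\alpha U,C_l\mathcal D_lU\rangle$. Lemma~\ref{lem:noether} holds for formal series, so
\[
\sum_\beta\langle G_\alpha U,G_\beta U\rangle\,\nu_\beta=-\langle G_\alpha U,R\rangle=0 .
\]
By (H2), the matrix on the left has an invertible constant term. Hence $\nu=0$, which proves (a). At order $\epsilon^0$ we have $z^{(0)}=0$, so $U^{(0)}=U^\circ(p^{(0)})$ and $\omega^{(0)}=\omega^\circ(p^{(0)})$. Then \eqref{eq:fixed} reduces to \eqref{eq:whitham}, which proves (b).

\emph{Step 5: reversibility.} Let $\hat z=(-\mathcal Rz_0,(-\mathcal Rz_l,\mathcal Rz_l',-z_l'')_l)$. The commutation rules for $\mathcal R$ give
\[
\tilde R(\mathcal RU,\omega,k,\hat z)=\mathcal R\tilde R(U,\omega,k,z),\qquad \A(\mathcal RU)=\A(U).
\]
If the family is reversible, $\mathcal R$ also preserves the last condition in \eqref{eq:fast}. Local uniqueness then gives $\mathcal G(p,\hat z)=(\mathcal RU,\omega,-\nu)$, and so $\mathcal F_l(p,\hat z)=\mathcal F_l(p,z)$. It follows that $(p(-\epsilon),\hat z(-\epsilon))$ solves \eqref{eq:fixed} whenever $(p(\epsilon),z(\epsilon))$ does. By uniqueness, $p$ and $\omega$ are even in $\epsilon$, which proves (d).
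\end{proof}

\subsection{Whitham theory applied to exact solutions}\label{sec:exact}

The series in Proposition~\ref{prop:gevrey} need not converge, so we truncate them at an order proportional to $\epsilon^{-1}$. Let
\[
U^{[Q]}=\sum_{m=0}^Q\epsilon^mU^{(m)},\qquad \Phi^{[Q]}=\sum_{m=0}^Q\epsilon^m\Phi^{(m)} .
\]

\begin{lemma}\label{lem:residual}
After decreasing $\delta$, there are $c_0,C>0$ and, for each small $\epsilon>0$, an integer $Q$ such that on $\Sigma_{\delta/2}$
\begin{gather}
\big|R(U^{[Q]},\Phi^{[Q]},\epsilon)\big|_{H^{s-2}}\le Ce^{-2c_0/\epsilon},\label{eq:res}\\
\big|U^{[Q]}-U^{(0)}\big|_{H^s}\le C\epsilon,\qquad \big|\Phi^{[Q]}-\Phi^{(0)}-\epsilon\Phi^{(1)}\big|\le C\epsilon^2 .\label{eq:tail}
\end{gather}
\end{lemma}

\begin{proof}
The map $U\mapsto\nabla V(U)$ is holomorphic and bounded on the complex $r_2$-neighbourhood of the compact set $U^\circ(\mathcal C)\subset H^s$, for some $r_2>0$. Decreasing $\delta$, we may assume that $U^{(0)}$ stays within $r_2/3$ of this set on $\Sigma_\delta$.

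Let $0<h\le1/2$ and $Q\geq1$, and allow $\epsilon$ to be complex with $|\epsilon|\le h/(BQ)$. Since $m!\le Q^m$ for $m\le Q$, Proposition~\ref{prop:gevrey}(c) gives
\[
\big|U^{[Q]}-U^{(0)}\big|_{H^s}+\big|\nabla_{X,T}(\Phi^{[Q]}-\Phi^{(0)})\big|\le C\sum_{m=1}^Qh^m\le2Ch .
\]
Fix $h$ with $2Ch\le r_2/3$. By Cauchy's estimates in $(X,T)$, the function $R(U^{[Q]},\Phi^{[Q]},\epsilon)$ is holomorphic in $\epsilon$ on this disc, and bounded in $H^{s-2}$ uniformly in $Q$ and in $(X,T)\in\Sigma_{\delta/2}$. By Proposition~\ref{prop:gevrey}(a), it vanishes to order $Q+1$ at $\epsilon=0$. The Schwarz lemma therefore bounds it by $C(|\epsilon|BQ/h)^{Q+1}$.

For small real $\epsilon>0$, take $Q=\lfloor h/(eB\epsilon)\rfloor$. This gives \eqref{eq:res} with $2c_0=h/(eB)$. For $m\le Q$, consecutive terms of the sequence $\epsilon^mB^mm!$ have ratio at most $h/e<1/2$. Also $|\Phi^{(m)}|\le\delta CB^mm!$ for $m\ge1$, because $\Phi^{(m)}$ vanishes at $T=0$. These two facts give \eqref{eq:tail}.
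\end{proof}

With this $Q$, we define the approximate solution
\[
\psi^\epsilon_\app(x,t)=\E_{\Phi^{[Q]}(\epsilon x,\epsilon t)/\epsilon}\,U^{[Q]}(\epsilon x,\epsilon t).
\]
It does not decay in $x$, and the Schr\"odinger group is unbounded on $L^\infty$. We therefore work in the modulation space $\M=M^{\infty,1}(\R^d)$. By Appendix~\ref{app:space}, $\M$ is a Banach algebra, $C_b^{d+1}\subset\M\subset C_b$, and the linear part of \eqref{eq:NLS} generates a strongly continuous group $S(t)$ on $\M$. By a solution of \eqref{eq:NLS} we mean a continuous $\M$-valued solution of Duhamel's equation.

\begin{theorem}\label{th:main}
Consider an analytic family of non-degenerate waves of \eqref{eq:NLS}.
\begin{itemize}
\item[(i)] At each wave of the family, the characteristic polynomial of the linearized Whitham system \eqref{eq:whitham} equals the normal form $\det(\lambda-\mathbf A(\iota\xi))$ for the $2N$ branches of spectrum through the origin.
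\item[(ii)] Let $(\Phi^\ini,a^\ini)$ be admissible. There are $T_0,\epsilon_0,c_0,C>0$ with the following properties. System \eqref{eq:whitham} has a real analytic solution $(\Phi^{(0)},a^{(0)})$ with these data on $\R^d\times[-T_0,T_0]$. For $0<\epsilon<\epsilon_0$, every initial value with
\begin{equation}\label{eq:prepared}
\|\psi(\cdot,0)-\psi^\epsilon_\app(\cdot,0)\|_\M\le e^{-2c_0/\epsilon}
\end{equation}
gives a unique solution $\psi$ of \eqref{eq:NLS} on $|t|\le T_0/\epsilon$. Uniformly for $x\in\R^d$ and $|t|\le T_0/\epsilon$, it satisfies
\begin{gather}
|\psi(x,t)-\psi^\epsilon_\app(x,t)|\le Ce^{-c_0/\epsilon},\label{eq:expclose}\\
\Big|\psi(x,t)-\E_{\epsilon^{-1}\Phi^{(0)}(X,T)+\Phi^{(1)}(X,T)}\,U^\circ\big(p^{(0)}(X,T)\big)\Big|\le C\epsilon .\label{eq:main}
\end{gather}
Here $(X,T)=(\epsilon x,\epsilon t)$ and $p^{(0)}=(\nabla\Phi^{(0)},a^{(0)})$. The phase shift $\Phi^{(1)}$ is bounded, analytic, independent of $\epsilon$, and zero at $T=0$.
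\item[(iii)] If the family is reversible, then \eqref{eq:main} holds with $\Phi^{(1)}=0$.
\end{itemize}
\end{theorem}

\begin{proof}
Linearize \eqref{eq:whitham} about a constant $p$ and insert the perturbation $(\phi,\dot a)e^{\lambda T+\iota\xi\cdot X}$ of $(\Phi,a)$. The result is $(\lambda-\mathbf A(\iota\xi))(\phi,\dot a)=0$, so (i) follows from Theorem~\ref{th:linear}.

For (ii), the solution of \eqref{eq:whitham} is given by Proposition~\ref{prop:gevrey}(b). Restrict to $|t|\le\delta/(4\epsilon)$, and let $\mathrm{Res}=\E_{\Phi^{[Q]}/\epsilon}R(U^{[Q]},\Phi^{[Q]},\epsilon)$. Derivatives in $(x,t)$ act on $U^{[Q]}$ and on $R$ through $\mathcal D_l$ and $\mathcal D_T$. The coefficients of these operators are bounded, with all their derivatives, uniformly in $\epsilon$. We also have $H^s\subset C^{d+4}$ and $H^{s-2}\subset C^{d+2}$. Cauchy's estimates and Lemma~\ref{lem:residual} therefore give, in the variables $(x,t)$,
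\[
\|\psi^\epsilon_\app\|_{C_b^{d+4}}\le C,\qquad \|\mathrm{Res}\|_{C_b^{d+2}}\le Ce^{-2c_0/\epsilon}.
\]
In particular $\psi^\epsilon_\app$, $\partial_t\psi^\epsilon_\app$, $\partial_{x_l}^2\psi^\epsilon_\app$ and $\mathrm{Res}$ are continuous in $t$ with values in $\M$, and $\|\mathrm{Res}(t)\|_\M\le Ce^{-2c_0/\epsilon}$.

By \eqref{eq:R}, the function $\psi=\psi^\epsilon_\app+w$ solves \eqref{eq:NLS} if and only if
\begin{equation}\label{eq:duhamel}
w(t)=S(t)w(0)-J\int_0^tS(t-t')\big(g(t',w(t'))+\mathrm{Res}(t')\big)\,dt',
\end{equation}
where $g(t,w)=\nabla V(\psi^\epsilon_\app(t)+w)-\nabla V(\psi^\epsilon_\app(t))$. For $\delta$ and $\epsilon$ small, the values of $\psi^\epsilon_\app$ lie in a fixed compact subset of the domain of $V$. Expand $g$ in the $2n$ real components of $w$:
\[
g(t,w)=\sum_{\beta\ne0}g_\beta(t)\,w^\beta,\qquad g_\beta=\frac1{\beta!}\,(\partial^\beta\nabla V)(\psi^\epsilon_\app).
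\]
Cauchy's estimates and the chain rule give $\|g_\beta(t)\|_{C_b^{d+1}}\le C^{|\beta|}$. Since $\M$ is an algebra containing $C_b^{d+1}$, there are $r_3,C_2>0$, independent of $\epsilon$ and $t$, such that $g(t,\cdot)$ is $C_2$-Lipschitz on the ball $\|w\|_\M\le r_3$. Moreover $g$ is continuous in $t$, and $g(t,0)=0$.

By the contraction principle, \eqref{eq:duhamel} has a unique local solution, which continues as long as $\|w\|_\M<r_3$. We have $\|S(t)\|\le C_1e^{C_1|t|}$ for some $C_1\ge1$. Gronwall's inequality and \eqref{eq:prepared} then give
\[
\|w(t)\|_\M\le Ce^{-2c_0/\epsilon}\,e^{C_3|t|},
\]
with $C_3>0$ independent of $\epsilon$. Choose $T_0=\min\{\delta/4,\,c_0/C_3\}$. For $|t|\le T_0/\epsilon$, the right side is at most $Ce^{-c_0/\epsilon}$, which is less than $r_3/2$ for small $\epsilon$. So the solution exists on the whole interval and satisfies \eqref{eq:expclose}.

Finally,
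\[
|\E_\vartheta U-\E_{\tilde\vartheta}\tilde U|\le C\big(|\vartheta-\tilde\vartheta|\,|U|_{H^s}+|U-\tilde U|_{H^s}\big),
\]
so \eqref{eq:main} follows from \eqref{eq:expclose} and \eqref{eq:tail}. Part (iii) is Proposition~\ref{prop:gevrey}(d).
\end{proof}

\begin{corollary}\label{cor:scalar}
Let $f$ be real analytic, and consider a wave of \eqref{eq:scalar} with parameters in $\Omega$ and $D\neq0$. It belongs to a reversible analytic family, to which all three parts of Theorem~\ref{th:main} apply. The same holds for the two-dimensional equations $i\psi_t=\psi_{x_1x_1}\pm\psi_{x_2x_2}+\zeta f(|\psi|^2)\psi$, with modulations depending on both variables.
\end{corollary}

\begin{proof}
Combine Proposition~\ref{prop:scalar} with Lemma~\ref{lem:border}. For a wave with $k_2=0$, Definition~\ref{def:nondeg} is the same in one and two dimensions.
\end{proof}

\begin{remark}
When $n=d=1$ and also $\sigma\ne0$, the normal form of \cite{LBJM2019} is the quartic whose roots are the slopes of the four spectral curves. Thus part (i), written in the co-moving frame, is the main theorem of \cite{CM2020}. In general, the eigenvalues $s_j$ of Corollary~\ref{cor:criterion} are minus the characteristic speeds of \eqref{eq:whitham} in the direction $\mathbf e$.
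\end{remark}

\begin{remark}
By \eqref{eq:tail}, the prepared value $\psi^\epsilon_\app(\cdot,0)$ is within $C\epsilon$ of the modulated wave $\E_{\Phi^\ini(\epsilon x)/\epsilon}U^\circ(p^\ini(\epsilon x))$. If $p^\ini$ is constant, it is the wave itself. The theorem covers exponentially unstable waves, so one should not expect \eqref{eq:prepared} to be replaceable by a power of $\epsilon$ without a stability hypothesis.
\end{remark}

\begin{remark}
Replacing $(X,T,\Phi,\epsilon)$ by $(X,T,\Phi,\epsilon)/r$ leaves \eqref{eq:ansatz} and \eqref{eq:whitham} unchanged. Hence, for fixed $\mathcal C$ and a fixed bound on $p^\ini$, the time $T_0$ can be taken proportional to the width $r$ of the strip.
\end{remark}

\section{Discussion and open problems}\label{sec:discussion}

We have shown that the Whitham system governs both the spectrum near the origin and the nonlinear evolution of prepared analytic modulations, for non-degenerate periodic waves of \eqref{eq:NLS}. The same bordered operator $\mathcal P$ is responsible for both statements. In the linear theory it reduces the eigenvalue problem to a matrix. In the nonlinear theory it eliminates the profile and leaves a system of conservation laws.

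The time $T_0$ may be shorter than the lifespan of the Whitham solution. It would be interesting to reach the full lifespan, or to allow Sobolev data, for spectrally stable waves. For plane waves this kind of result is available \cite{BKZ2021}. For the waves considered here, it seems to require uniform control of the linearized flow at all frequencies while the parameters vary.

Our constants are uniform only on compact sets of non-degenerate waves. The harmonic and solitary wave limits are therefore excluded, and with them the edges of a dispersive shock wave.

Finally, Proposition~\ref{prop:gevrey} uses little beyond Lemmas~\ref{lem:border} and~\ref{lem:noether}, and the error estimate uses only an exponential bound for the flow. We expect the method to adapt to equations of Klein--Gordon and Korteweg--de Vries type, but we have not carried this out. Profiles depending on two or more non-gauge phases would bring in small divisors.

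\appendix

\section{The genericity condition for the scalar equation}\label{app:scalar}

In this appendix we prove Proposition~\ref{prop:scalar}. Here $F'=\zeta f$, and we write $k=(k_0,k_1)$ for the two components of the wavenumber. The waves of \cite{LBJM2019,CM2020} are
\[
\psi=e^{i(\varpi-c^2/4)t}\phi(y),\qquad y=x+ct,\qquad \phi(y)=e^{icy/2+iS(y)}A(y),
\]
where
\[
S_y=\frac{\kappa}{A^2},\qquad A_y^2=2E-\varpi A^2-\frac{\kappa^2}{A^2}-F(A^2).
\]
The parameter $\varpi$ is called $\omega$ in those papers. The domain $\Omega$ consists of the parameters for which $\kappa>0$ and the expression for $A_y^2$ is positive between two simple positive roots $A_-<A_+$. We normalize $A(0)=A_-$ and $S(0)=0$. Then $A$ is even and $S$ is odd.

Let $T_*$ be the period of $A$, and put $\eta=S(T_*)$, $M=\int_0^{T_*}A^2\,dy$ and $K=\int_0^{T_*}A_y^2\,dy$. Differentiating $K=2\int_{A_-}^{A_+}A_y\,dA$ gives $T_*=K_E$, $\eta=-K_\kappa$ and $M=-2K_\varpi$. The two genericity quantities are $\sigma=T_{*E}\eta_\kappa-T_{*\kappa}\eta_E$ and
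\[
D=\begin{vmatrix}K_{\kappa\kappa}&K_{\kappa E}&K_{\kappa\varpi}&T_*\\ K_{\kappa E}&K_{EE}&K_{E\varpi}&0\\ K_{\kappa\varpi}&K_{E\varpi}&K_{\varpi\varpi}&0\\ T_*&0&0&-M\end{vmatrix}.
\]

In our notation, $\phi(y)=e^{ik_1y}U(k_0y)$, with
\begin{gather*}
k_0=\frac{2\pi}{T_*},\qquad k_1=\frac{\eta}{T_*}+\frac c2,\qquad \omega=\Big(ck_0,\ ck_1+\varpi-\frac{c^2}4\Big),\\
a_1=\frac{M}{2T_*},\qquad k_0a_0+k_1a_1=\frac{\kappa T_*+cM/2}{2T_*}.
\end{gather*}
The profile $U$ is reversible, and (H1) is clear. Condition (H2) holds because $|U|$ is not constant.

Let $q=(\kappa,E,\varpi,c)$, and suppose that a variation $\dot q$ gives $\dot k=\dot a=0$. Then $T_*$, $\eta+cT_*/2$, $M$ and $\kappa T_*+cM/2$ are stationary, so
\[
\dot K_\kappa-\tfrac12T_*\dot c=0,\qquad \dot K_E=0,\qquad \dot K_\varpi=0,\qquad T_*\dot\kappa+\tfrac12M\dot c=0 .
\]
This says that the matrix defining $D$ annihilates $(\dot\kappa,\dot E,\dot\varpi,-\dot c/2)$. Since $D\ne0$, we conclude that
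\begin{equation}\label{eq:injective}
\dot k=\dot a=0\quad\Longrightarrow\quad\dot q=0 .
\end{equation}

Now let $(v,\dot\omega)$ be as in (H3). At fixed $k$, the variation $\dot\omega$ corresponds to a variation $(\dot\varpi,\dot c)$. With $\dot\phi=e^{ik_1y}v(k_0y)$, the triple $(\dot\phi,\dot\varpi,\dot c)$ solves the linearization of
\[
\phi_{yy}-ic\phi_y+(\varpi-c^2/4)\phi+F'(|\phi|^2)\phi=0 .
\]
Such triples form a real vector space of dimension six. Differentiating the solutions $e^{i\theta_0}\phi(y+y_0;q)$ gives a linear map from the variations $(\dot q,\dot y_0,\dot\theta_0)$ into this space. The map is injective: $E$ and $\kappa$ are smooth functions of $(\phi,\phi_y,\varpi,c)$, so a zero image forces $\dot q=0$, and then $\dot y_0=\dot\theta_0=0$ by (H2). It is therefore onto.

Subtracting from $v$ a combination of $G_0U$ and $G_1U$ does not affect the hypotheses of (H3), so we may assume that $\dot y_0=\dot\theta_0=0$. Then
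\[
v=\dot U+\frac{\theta}{k_0}\,G(\dot k)U,
\]
where $\dot U$ and $\dot k$ are the derivatives of $U$ and $k$ along $\dot q$. Both $v$ and $\dot U$ are periodic, so $G(\dot k)U=0$, and hence $\dot k=0$. Thus $v=\dot U$ and $\dot a=\A'(U)v=0$. By \eqref{eq:injective}, $\dot q=0$, and so $v=0$. This proves (H3). \qed

\section{The space $M^{\infty,1}$}\label{app:space}

The facts in this appendix are known; for the Schr\"odinger group see \cite{BGOR2007}. We include the short proofs. Choose an even real function $\chi\in C_c^\infty((-1,1)^d)$ with $\sum_{j\in\mathbb Z^d}\chi(\xi-j)=1$. Let $\Box_j$ be the Fourier multiplier with symbol $\chi(\xi-j)$. The Banach space $\M$ consists of the tempered distributions for which
\[
\|u\|_\M=\sum_{j\in\mathbb Z^d}\|\Box_ju\|_\infty<\infty .
\]

\begin{lemma}
There are continuous embeddings $C_b^{d+1}\subset\M\subset C_b$, and $\|uv\|_\M\le C\|u\|_\M\|v\|_\M$. For a real quadratic form $q$, the multipliers $e^{itq(\xi)}$ form a strongly continuous group on $\M$, with norm at most $C_1e^{C_1|t|}$.
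\end{lemma}

\begin{proof}
The embedding in $C_b$ follows from $u=\sum_j\Box_ju$. If $|j_l|=|j|_\infty\ge2$, the kernel of the multiplier $\chi(\xi-j)\xi_l^{-d-1}$ has $L^1$ norm $O(|j|^{-d-1})$. Hence $\|\Box_ju\|_\infty\le C(1+|j|)^{-d-1}\|u\|_{C_b^{d+1}}$, which gives the other embedding.

The $\Box_j$ are uniformly bounded on $L^\infty$, and $\Box_j(\Box_{j'}u\cdot\Box_{j''}v)=0$ unless $|j-j'-j''|_\infty\le2$. This gives the product estimate.

Let $\tilde\chi\in C_c^\infty$ equal $1$ on the support of $\chi$. Since $q(\xi)-q(\xi-j)$ is affine in $\xi$, the kernel of $e^{itq(\xi)}\tilde\chi(\xi-j)$ has the same $L^1$ norm as that of $e^{itq(\xi)}\tilde\chi(\xi)$. This norm is bounded for $|t|\le1$, and the group law gives the exponential bound. For each $j$ the kernel is continuous in $t$ with values in $L^1$, so strong continuity follows by dominated convergence.
\end{proof}

\end{document}
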